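# Euler's identity and the characterization of profree Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix and Halperin proved that a complete enriched Lie algebra is profree if and only if the cohomology of its quadratic model lies in wedge degrees 0 and 1. We give a short elementary proof of the full theorem. The difficult step is that vanishing in wedge degree 2 forces vanishing in all higher wedge degrees. We deduce this from Euler's identity for weighted homogeneous polynomials: differentiate a cocycle, find a primitive one wedge degree lower, and multiply back. The proof uses no resolution, enveloping algebra, or homotopy theory of Sullivan algebras.

## 1. The theorem

We work over $\mathbb Q$. Vector spaces and subspaces are graded, elements are homogeneous, and duals and limits are taken degreewise. Signs follow the Koszul rule for the degree.

The following definitions are from [1]. A *complete enriched Lie algebra* is a graded Lie algebra $L=L_{\ge0}$ with a directed family of ideals $I_\alpha$, such that each $L_\alpha=L/I_\alpha$ is finite dimensional and nilpotent and $L=\varprojlim L_\alpha$. Give $L$ the topology in which the $I_\alpha$ form a basis of neighbourhoods of $0$. A *coherent map* is a continuous linear map of degree $0$. A *morphism* is a coherent Lie homomorphism.

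Let $L^{(2)}$ be the closure of $[L,L]$. By a *closed complement* we mean a closed subspace $T$ with $L=L^{(2)}\oplus T$. It is *extendable* if every coherent map from $T$ to a complete enriched Lie algebra $E$ extends to a morphism $L\to E$. The Lie algebra $L$ is *profree* if it has an extendable closed complement.

For a finite dimensional graded Lie algebra $E$, the cochain algebra $C^*(E)$ is the free graded commutative algebra $\Lambda W$ on $W=(sE)^\vee$. Its differential $d:W\to\Lambda^2W$ is the transpose of the bracket:
$$\langle dw;sx,sy\rangle=(-1)^{\deg y+1}\langle w,s[x,y]\rangle. \tag{1}$$
The *quadratic model* of $L$ is
$$\Lambda V=\varinjlim C^*(L_\alpha),\qquad V=\bigcup_\alpha V_\alpha,\qquad V_\alpha=(sL_\alpha)^\vee .$$
We suppress the suspension $s$ and regard $V$ as the space of continuous linear functionals on $L$.

The differential raises the *wedge degree* (word length) by one. Hence $H(\Lambda V)=\bigoplus_n H^{[n]}$, where $H^{[n]}$ is represented by cocycles in $\Lambda^nV$. Put $Z=V\cap\ker d$. Then $H^{[0]}=\mathbb Q$ and $H^{[1]}=Z$.

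**Theorem** (Félix–Halperin). *For a complete enriched Lie algebra $L$ with quadratic model $\Lambda V$, the following are equivalent.*

- **(A)** *$L$ is profree.*
- **(B)** *Every closed complement is extendable.*
- **(C)** $H^{[2]}=0$.
- **(D)** *$H(\Lambda V)=\mathbb Q\oplus(V\cap\ker d)$, that is, $H^{[n]}=0$ for all $n\ge2$.*

This is Theorem 1 of [1], together with the intermediate condition (C) from its proof. It underlies the theory of profree Lie algebras in [1] and the applications to wedges. There is no finite type or countability hypothesis, and $L$ may have elements in every degree $\ge 0$.

## 2. Earlier proofs and what is new

The main difficulty is (C) ⇒ (D). I know of two earlier approaches.

**The proof of Félix and Halperin** [1, §6]. Their Lemma 9 first shows that (C) passes to quotient quadratic algebras. This uses the existence theorem for $\Lambda$-extensions [3, Corollary 3.4] and a section of a surjective quasi-isomorphism, chosen to respect wedge degree. They then run a double induction on the wedge degree and the number of variables. Odd and even variables are treated separately, and the even case needs a further quasi-isomorphism. For (A) ⇒ (C), they embed $\Lambda V$ in a larger quadratic algebra satisfying (C) and split the embedding. The result reappears in [2, Theorem 1 and Lemma 6.2].

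**The homological approach.** The analogous characterization of free objects is classical for pro-$p$ groups [4, Chapter I, §4]. For prounipotent groups it is due to Lubotzky and Magid [5]. To apply this method to $\Lambda V$, one must first show that the cochain complex computes derived functors. That rests on the Poincaré–Birkhoff–Witt theorem and the Koszul resolution [6, Chapter 7], or on their Sullivan counterpart, the acyclic closure [3]. See [7] for the conilpotent setting. One then shifts dimensions, or computes with the tensor algebra and passes to a limit. Quoting the Koszulness of the Lie operad [8] instead amounts to quoting (D) for free Lie algebras.

**What is new** is a direct proof of (C) ⇒ (D), given in Section 4. Condition (C) puts positive weights on $\Lambda V$, and Euler's identity then gives
$$H^{[n]}=0\ \Longrightarrow\ H^{[n+1]}=0 .$$
Both earlier approaches need a resolution or relative model, together with a theorem that determines its cohomology. The present proof needs neither. Its auxiliary maps are given by three formulas on generators, and it involves no quotient algebras and no parity cases.

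The ingredients have precedents. The weights are a form of the lower grading of Halperin and Stasheff [9]. The map $\delta$ below induces the familiar map $H^{n+1}(\mathfrak g)\to H^n(\mathfrak g;\mathfrak g^*)$; compare [10]. The Euler derivation is used as in the polynomial Poincaré lemma and in Goodwillie's work on cyclic homology [11]. The induction along a filtration in Lemma 2 is standard, and a version of it occurs in [1].

The easier implications are proved in Section 5. For (A) ⇒ (C) we use the classical central extension argument, which adjoins a single variable. For (C) ⇒ (B) we use the induction of [1], reduced to finite dimensional targets. No result from the references is used in the proofs.

## 3. Reading the definition of $d$

Let $E=E_{\geq 0}$ be finite dimensional and discrete, with $C^*(E)=\Lambda W$. Transposing by (1) gives three standard facts.

**(a)** The equation $d^2=0$ is the Jacobi identity. Thus every differential algebra $(\Lambda W,d)$ with $W=W^{\ge1}$ finite dimensional and $dW\subset\Lambda^2W$ is of the form $C^*(E)$.

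**(b)** $E$ is nilpotent if and only if $W$ has a *triangular basis*, meaning a basis $w_1,\dots,w_r$ with $dw_i\in\Lambda^2(w_1,\dots,w_{i-1})$. Indeed, this condition says that the subspaces $E(i)=\bigcap_{j\le i}\ker w_j$ satisfy $[E,E(i-1)]\subset E(i)$.

**(c)** Coherent maps $\varphi:L\to E$ correspond to linear maps $\varphi^*:W\to V$ of degree $0$, by $\varphi^*w=w\circ\varphi$. The map $\varphi$ preserves brackets if and only if the algebra map $\varphi^*:\Lambda W\to\Lambda V$ commutes with $d$.

Define an increasing filtration of $V$ by
$$F_0=0,\qquad F_{p+1}=\{v\in V: dv\in\Lambda^2F_p\}.$$
Then $F_1=Z$, and each $\Lambda F_p$ is stable under $d$. Applying (b) to each $L_\alpha$ shows that $V=\bigcup_pF_p$.

## 4. The higher vanishing: (C) ⇒ (D)

We say that $\Lambda V$ has *positive weights* if there is a decomposition $V=\bigoplus_{m\ge1}V(m)$ such that $d$ preserves weight. Here $V(m)$ has weight $m$, and weights add under multiplication.

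**Lemma 1.** *If $H^{[2]}=0$, then $\Lambda V$ has positive weights.*

*Proof.* Write $V=Z\oplus C$ and put $C_p=C\cap F_p$. Then $C_1=0$, and $F_p=Z\oplus C_p$ for $p\ge1$. Since $H^{[2]}=0$, the map
$$d:C_{p+1}\longrightarrow \Lambda^2F_p\cap\ker d \tag{2}$$
is an isomorphism.

Give $Z$ weight $1$. Suppose $C_p$ has been graded by positive weights so that $d$ preserves weight on $\Lambda F_p$. Then the right side of (2) is graded by weight, and we transport this grading to $C_{p+1}$. It extends the grading of $C_p$, because $d$ already preserves weight there. By construction, $d$ preserves weight on $\Lambda F_{p+1}$. Now take the union over $p$. ∎

**Lemma 2.** *Suppose $\Lambda V$ has positive weights, and let $n\ge1$. If $H^{[n]}=0$, then $H^{[n+1]}=0$.*

*Proof.* Let $N$ be the derivation of $\Lambda V$ that multiplies an element of weight $m$ by $m$. It commutes with $d$. Let $\bar V$ be a second copy of $V$, with the same degrees. Define:

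- a derivation $\delta:\Lambda V\to\Lambda(V\oplus\bar V)$ of degree $0$, by $\delta v=\bar v$;
- an extension of $d$ to a derivation of $\Lambda(V\oplus\bar V)$, by $d\bar v=\delta dv$;
- an algebra map $\mu:\Lambda(V\oplus\bar V)\to\Lambda V$ fixing $\Lambda V$, by $\mu\bar v=Nv$.

These satisfy
$$d\delta=\delta d,\qquad d^2=0,\qquad \mu\delta=N,\qquad \mu d=d\mu. \tag{3}$$
By the Leibniz rule, it suffices to check each identity on generators. On $V$, all four are immediate. On $\bar V$, the second and fourth follow from the first and third:
$$d^2\bar v=d\delta dv=\delta d^2v=0,\qquad \mu d\bar v=\mu\delta dv=Ndv=dNv=d\mu\bar v .$$
The identity $\mu\delta=N$ is Euler's identity.

*Claim. Every cocycle $\omega\in\Lambda^nV\otimes\bar V$ is a coboundary in $\Lambda(V\oplus\bar V)$.*

We have $\omega\in\Lambda^nV\otimes\bar F_p$ for some $p$, and we induct on $p$. If $p=0$, then $\omega=0$. Otherwise write
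$$\omega=\sum_i a_i\bar v_i+\omega',\qquad a_i\in\Lambda^nV,\quad \omega'\in\Lambda^nV\otimes\bar F_{p-1},$$
with finitely many $v_i\in F_p$ that are linearly independent modulo $F_{p-1}$. Note that
$$d\bar F_p\subset\delta(\Lambda^2F_{p-1})\subset V\otimes\bar F_{p-1}. \tag{4}$$
Hence $0=d\omega\equiv\sum_i(da_i)\bar v_i$ modulo $\Lambda V\otimes\bar F_{p-1}$, so each $da_i=0$. Since $H^{[n]}=0$, we can write $a_i=db_i$ with $b_i\in\Lambda^{n-1}V$. By (4), the cocycle $\omega-d\left(\sum_i b_i\bar v_i\right)$ lies in $\Lambda^nV\otimes\bar F_{p-1}$. By induction it is a coboundary, which proves the claim.

Now let $\Phi\in\Lambda^{n+1}V$ be a cocycle. Its weight components are cocycles, so we may assume that it has a single weight $m\ge1$. By (3), $\delta\Phi$ is a cocycle in $\Lambda^nV\otimes\bar V$. The claim gives $\delta\Phi=d\xi$ for some $\xi$, and therefore
$$m\Phi=N\Phi=\mu\delta\Phi=\mu d\xi=d(\mu\xi).$$
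Dividing by $m$ shows that $\Phi$ is a coboundary. ∎

Lemmas 1 and 2 give (C) ⇒ (D) by induction on $n$. The converse is trivial.

## 5. Extensions: (A) ⇔ (B) ⇔ (C)

We need one lemma of linear algebra.

**Lemma 3.** *Closed complements exist. For any closed complement $T$:*

1. *an element $v\in V$ is determined by $dv$ and $v|_T$;*
2. *every continuous functional on $T$ is the restriction of an element of $Z$.*

*Proof.* By completeness, $L$ is the full dual of $V=\bigcup V_\alpha$, up to suspension. Write $\perp$ for annihilators in this pairing. An element lies in the closure of a subspace $S\subset L$ exactly when its image in each $L_\alpha$ lies in the image of $S$. Since the $L_\alpha$ are finite dimensional, the closure of $S$ is therefore $S^{\perp\perp}$.

By (1), $Z=[L,L]^\perp$, so $Z^\perp=L^{(2)}$. Thus the annihilator of any complement of $Z$ in $V$ is a closed complement.

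Let $T$ be any closed complement. The space $Z\cap T^\perp$ annihilates $L^{(2)}+T=L$, so it is zero. This proves the first assertion.

Also $(Z+T^\perp)^\perp=L^{(2)}\cap T=0$, so $V=Z\oplus T^\perp$. A continuous functional on $T$ factors through the image of $T$ in some $L_\alpha$, and hence extends to an element of $V_\alpha$. The $Z$-component of this element has the same restriction to $T$. ∎

**(B) ⇒ (A).** This holds because closed complements exist.

**(A) ⇒ (C).** Let $T$ be extendable, and let $\Phi\in\Lambda^2V$ be a nonzero cocycle. Choose $\alpha$ with $\Phi\in\Lambda^2V_\alpha$, and a triangular basis $v_1,\dots,v_r$ of $V_\alpha$. Adjoin one generator $w$ of degree $\deg\Phi-1\ge1$, with $dw=\Phi$. By (a) and (b),
$$\Lambda(v_1,\dots,v_r,w)=C^*(E)$$
for a finite dimensional nilpotent Lie algebra $E$.

The coherent map $T\to E$ with coordinates $(v_1|_T,\dots,v_r|_T,0)$ extends to a morphism $\varphi:L\to E$. Suppose that $\varphi^*v_j=v_j$ for $j<i$. Then $\varphi^*v_i$ and $v_i$ have the same differential and the same restriction to $T$, so they are equal by Lemma 3. Thus $\varphi^*$ is the identity on $\Lambda V_\alpha$, and
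$$\Phi=\varphi^*(dw)=d(\varphi^*w).$$

**(C) ⇒ (B).** Let $T$ be any closed complement, and let $f:T\to E$ be a coherent map to a complete enriched Lie algebra.

Suppose first that $E$ is finite dimensional and nilpotent. Write $C^*(E)=\Lambda(w_1,\dots,w_r)$ with a triangular basis. By (c), a morphism $\varphi$ extending $f$ is the same as a choice of elements $\varphi^*w_i\in V$, of degree $\deg w_i$, such that
$$d(\varphi^*w_i)=\varphi^*(dw_i),\qquad (\varphi^*w_i)|_T=w_i\circ f. \tag{5}$$
Suppose these equations have been solved for all indices less than $i$. Then $\varphi^*$ is defined on $\Lambda(w_1,\dots,w_{i-1})$ and commutes with $d$ there. So $\varphi^*(dw_i)$ is a cocycle in $\Lambda^2V$, and by (C) it has a primitive in $V$. By Lemma 3, we can add an element of $Z$ to this primitive to satisfy the second equation of (5), and the result is unique. Hence $f$ has exactly one extension to a morphism.

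In general, $E=\varprojlim E_\beta$ with each $E_\beta$ finite dimensional and nilpotent. Each composite $T\to E\to E_\beta$ extends to a unique morphism $L\to E_\beta$. By uniqueness these morphisms are compatible, so they define a morphism $L\to E$ extending $f$.

This completes the proof of the theorem. ∎

## 6. An example of the Euler step

The quadratic model of the profree Lie algebra on two generators of degree $0$ begins with generators $x,y,z,u,v$ of degree $1$ and weights $1,1,2,3,3$, where
$$dx=dy=0,\qquad dz=xy,\qquad du=xz,\qquad dv=yz.$$
The cocycle $\Phi=xyz$ has weight $4$. The induction in Lemma 2 gives
$$\delta\Phi=yz\,\bar x-xz\,\bar y+xy\,\bar z=d\,(z\bar z+2v\bar x-2u\bar y).$$
Applying $\mu$ and using $z^2=0$ gives $4\,xyz=d(2vx-2uy)$, as one can check directly.

## References

1. Y. Félix and S. Halperin, *Enriched Lie algebras in topology, I*, arXiv:2101.00410 (2021).
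2. Y. Félix and S. Halperin, *Enriched differential Lie algebras in topology*, arXiv:2208.12171 (2022).
3. Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory II*, World Scientific, 2015.
4. J.-P. Serre, *Galois Cohomology*, Springer, 1997.
5. A. Lubotzky and A. R. Magid, *Cohomology of unipotent and prounipotent groups*, J. Algebra 74 (1982), 76–95.
6. C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
7. J. Chuang, A. Lazarev, Y. Sheng and R. Tang, *Cohomology of Lie coalgebras*, J. Noncommut. Geom. (2026), doi:10.4171/JNCG/653; arXiv:2411.02884.
8. V. Ginzburg and M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994), 203–272.
9. S. Halperin and J. Stasheff, *Obstructions to homotopy equivalences*, Adv. Math. 32 (1979), 233–279.
10. T. Pirashvili, *On Leibniz homology*, Ann. Inst. Fourier 44 (1994), 401–411.
11. T. G. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985), 187–215.
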